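\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\numberwithin{equation}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\SG}{\mathcal{S}_G}
\newcommand{\tv}{\tilde v}
\newcommand{\tw}{\tilde w}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Viscous Camassa-Holm Equations with Large Data]{Decay Asymptotics of Every Order for the Viscous Camassa-Holm Equations in the Plane with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Camassa-Holm, Navier-Stokes-$\alpha$, vorticity, Oseen vortex, asymptotic expansion}
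\subjclass[2020]{35Q35, 35B40, 35C20, 76D05}

\begin{abstract}
We study the planar viscous Camassa-Holm vorticity equation with a finite measure of any size as initial data. Every solution converges to an Oseen vortex, uniformly in the filter width $\alpha$. If the data have a moment of order $s$, the solution has an expansion in powers and logarithms of $t$ with relative error $o(t^{-s/2})$. This rate is optimal. Our estimate loses a power of $\ln t$ for an at most countable set of pairs (circulation, $s$), all with $s>2$. We compute the terms up to order $t^{-1}$. We also show that every localized solution agrees with a Navier-Stokes solution up to relative order $t^{-3}\ln t$, and that this order cannot be improved in general.
\end{abstract}

\maketitle

\section{Introduction}

The viscous Camassa-Holm equations (VCHE), also called the Navier-Stokes-$\alpha$ equations, are
\[
v_t+u\cdot\nabla v+v\cdot(\nabla u)^T+\nabla p=\Delta v,\qquad u-\alpha^2\Delta u=v,\qquad \nabla\cdot u=0 .
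\]
They regularize the Navier-Stokes equations by transporting the fluid with a filtered velocity. See \cite{HMR} for their variational origin and \cite{FHT,BS} for existence and energy decay. In the plane the vorticity $\tv=\nabla\times v$ solves
\begin{equation}\label{eq:V}
\tv_t+u\cdot\nabla\tv=\Delta\tv,\qquad u=B_\alpha\tv:=B_0(1-\alpha^2\Delta)^{-1}\tv,\qquad \tv(0)=\tv_0,
\end{equation}
where $B_0$ is the Biot-Savart operator. The case $\alpha=0$ is the Navier-Stokes vorticity equation. For every $\alpha$, the multiples of
\[
\Omega(x,t)=\frac1{4\pi t}e^{-|x|^2/4t}
\]
are solutions, called Oseen vortices. We measure errors relative to $\Omega$ in all Lebesgue norms at once, using
\[
[f]_t=\max\{|f|_1,\,t|f|_\infty\}=\sup_{1\le p\le\infty}t^{1-1/p}|f|_p .
\]

The large time behavior of \eqref{eq:V} for $\alpha>0$ was studied by Bjorland \cite{Bj}. Let $L^2(m)$ be the $L^2$ space with weight $(1+|x|^2)^m$. For data that are small in $L^2(2)$, he proved convergence to a multiple of $(1-\alpha^2\Delta)\Omega(\cdot,t+1)$ at any relative rate $t^{-\mu}$ with $\mu<\frac12$. For data that are small in $L^2(3)$, he added a dipole term and reached any $\mu<1$. His proofs cover $L^p$ for $1\le p\le 2$. He suggested that the method might be continued to higher orders.

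More is known when $\alpha=0$. After the work of Giga and Kambe \cite{GK} and Carpio \cite{Ca}, Gallay and Wayne \cite{GW1} built invariant manifolds which describe small solutions to any order. They also found a logarithmic term at order $t^{-1}$ when the circulation vanishes. In \cite{GW2} they proved that Oseen vortices attract all integrable data. They obtained there the rate $t^{-1/2}$ for data in $L^2(m)$ with $m>2$, and the rate $t^{-1}$ for centered data with $m>3$. Gallagher and Gallay \cite{GG} extended the convergence to finite measures. High order expansions of the velocity field are studied in \cite{Ya}.

The aim of this paper is to treat \eqref{eq:V} for data of any size, to every order, and under the moment condition that the heat equation itself requires. The main step is to split the scaled vorticity into two pieces. The first is transported by the true velocity and is absorbed when it comes near the origin. A supersolution shows that its $L^1$ norm is integrable against the critical exponential weight. The second piece collects what was absorbed. It has Gaussian decay, so it lies in a space where the linearized operator has discrete spectrum, and there it can be expanded by induction. This splitting is a nonlinear version of the factorization method of \cite{GMM}, with the velocity frozen as in \cite{GG}. The induction is of the kind introduced by Foias and Saut \cite{FS}; see also \cite{CH}. No invariant manifold is needed, so the time dependence of the scaled filter causes no difficulty.

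Sections 2 and 3 contain notation and elementary estimates. Section 4 treats existence and uniqueness, and Section 5 the scaled equations and their linearization. The four theorems below are proved in Sections 6, 7, 8 and 9 respectively. We write $\cM_s$ for the finite real measures with a finite absolute moment of order $s$, and
\[
a=\int d\tv_0,\qquad b=\int x\,d\tv_0\quad(s\ge1),\qquad D_b=(b\cdot\nabla)(b^\perp\cdot\nabla).
\]

\begin{Theorem}\label{thm:1}
For every $\tv_0\in\cM_0$ and $\alpha\ge0$, equation \eqref{eq:V} has a unique global solution, and
\[
\lim_{t\to\infty}\ \sup_{\alpha\ge0}\ [\tv(t)-a\Omega(t)]_t=0 .
\]
\end{Theorem}

The next theorem is the main result. It involves a discrete set of exponents $\cE_a\subset\mathbb C$ and an integer $\kappa(a,s)\ge0$. Both come from the linearization of the Navier-Stokes equation at the vortex (Definition \ref{def:E}), and neither depends on $\alpha$.

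\begin{Theorem}\label{thm:2}
Let $\alpha\ge0$, $s>0$ and $\tv_0\in\cM_s$. There are finitely many smooth profiles $\Phi_{\lambda,k}$ with Gaussian decay, indexed by $k\in\N$ and by $\lambda\in\cE_a$ with $\frac12\le\re\lambda\le\frac s2$, such that
\begin{equation}\label{eq:main}
\Big[\tv(t)-a\Omega(t)-\sum_{\lambda,k}\frac{(\ln t)^k}{t^{1+\lambda}}\,\Phi_{\lambda,k}\Big(\frac{\cdot}{\sqrt t}\Big)\Big]_t=o\big(t^{-s/2}(\ln t)^{\kappa(a,s)}\big).
\end{equation}
We have $\kappa(a,s)=0$ if $a=0$, if $s\le2$, and for all but countably many pairs $(a,s)$.

The rate $o(t^{-s/2})$ is optimal. Given any positive function $\eta(t)\to0$, there is $\tv_0\in L^1\cap\cM_s$ for which no such sum has error $O(\eta(t)t^{-s/2})$ in $L^1$.
\end{Theorem}

We have not found \eqref{eq:main}, with this moment condition, in the literature even for $\alpha=0$. We do not know whether $\kappa(a,s)$ is ever positive; that would require a nontrivial Jordan block of the linearized operator. The first terms of the expansion are explicit.

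\begin{Theorem}\label{thm:3}
Let $\alpha\ge0$ and $\tv_0\in\cM_s$.

(i) If $0<s<1$, then $[\tv-a\Omega]_t=o(t^{-s/2})$. If $1\le s<2$, then
\[
[\tv-a\Omega+b\cdot\nabla\Omega]_t=o(t^{-s/2}).
\]

(ii) If $s=2$ and $a\ne0$, put $x_0=b/a$ and $t_0=\frac1{4a}\int|x-x_0|^2\,d\tv_0$. Then
\[
[\tv(t)-a\Omega(\cdot-x_0,t+t_0)]_t=o(t^{-1}).
\]

(iii) If $s=2$ and $a=0$, there is a smooth profile $\Phi$ with Gaussian decay such that
\[
\Big[\tv+b\cdot\nabla\Omega+\frac{\ln t}{32\pi}D_b\Omega-t^{-2}\Phi(\cdot/\sqrt t)\Big]_t=o(t^{-1}).
\]
\end{Theorem}

Since $L^2(m)\subset\cM_s$ for $s<m-1$, and $[(1-\alpha^2\Delta)\Omega(t+1)-\Omega(t)]_t=O(t^{-1})$, part (i) contains both asymptotic theorems of \cite{Bj}, without smallness and for all $p$. (The dipole is printed with the opposite sign in \cite{Bj}.) With two moments, the error after the dipole is $O(t^{-1})$ unless $a=0$ and $b\ne0$. In that case it is exactly of order $t^{-1}\ln t$.

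The last theorem determines how closely the Navier-Stokes equation can imitate the VCHE. By a \emph{localized Navier-Stokes solution} we mean a solution of \eqref{eq:V} with $\alpha=0$, defined on some interval $[T,\infty)$, all of whose moments are finite.

\begin{Theorem}\label{thm:4}
Let $\alpha>0$ and let $\tv_0\in\cM_s$ for every $s$.

(i) Suppose $a\ne0$. Let $\bar v$ be the average of $\tv$ over circles centered at $b/a$, and let $\lambda_*\le\infty$ be the supremum of all $\mu$ with $[\tv-\bar v]_t=O(t^{-\mu})$. Then $\lambda_*>1$. The supremum of all $\mu$ for which some localized Navier-Stokes solution $\tv^0$ satisfies $[\tv-\tv^0]_t=O(t^{-\mu})$ equals $\lambda_*+2$.

(ii) Suppose $a=0$ and $b\ne0$. There is a localized Navier-Stokes solution $\tv^0$ with
\[
\Big[\tv-\tv^0-\frac{\alpha^4\ln t}{512\pi}\,\Delta^2D_b\Omega\Big]_t=O(t^{-3}).
\]
Every localized Navier-Stokes solution $\tv^0$ satisfies $\liminf_{t\to\infty} t^3[\tv-\tv^0]_t/\ln t>0$.

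(iii) Suppose $a=0$ and $b=0$. For each $\mu<4$ there is a localized Navier-Stokes solution $\tv^0$ with $[\tv-\tv^0]_t=O(t^{-\mu})$.
\end{Theorem}

\section{Notation}

The set $\N$ contains $0$, and $|\cdot|_p$ is the norm of $L^p(\R^2)$. We put $\jp x=(1+|x|^2)^{1/2}$ and $\|\mu\|_s=\int\jp x^s\,d|\mu|$, identifying functions with measures. We write $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\partial_\theta=x^\perp\cdot\nabla$. The kernel of $B_\alpha$ is $K_\alpha$, so that $K_0=x^\perp/(2\pi|x|^2)$ and $B_0\Delta=\nabla^\perp$. We set $K_\infty=0$.

Let $G=\Omega(\cdot,1)$, and let $\SG$ be the space of products of $G^{1/2}$ with complex Schwartz functions. All our profiles belong to $\SG$. An \emph{exponential polynomial} is a finite sum
\[
W(\tau)=\sum_{\lambda,k}\tau^ke^{-\lambda\tau}\Phi_{\lambda,k},\qquad \lambda\in\mathbb C,\quad k\in\N,\quad \Phi_{\lambda,k}\in\SG .
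\]
The numbers $\lambda$ that occur are its \emph{exponents}. Finally, $\cI$ is the set of bounded integrable functions on $[0,\infty)$ that tend to zero at infinity.

\section{Preliminaries}

We begin with the filter.

\begin{Lemma}\label{lem:K}
(i) The kernel $K_\alpha$ is odd and $x\cdot K_\alpha(x)=0$. We have $|K_\alpha|\le|K_0|$, $|K_\alpha|\le C/\alpha$ and $|K_\alpha-K_0|_1\le C\alpha$. For $x\ne0$, $K_\alpha(x)$ is continuous in $\alpha\in[0,\infty]$.

(ii) Uniformly in $\alpha$, we have $|B_\alpha f|_\infty\le C|f|_1^{1/2}|f|_\infty^{1/2}$ and $|B_\alpha f|_\infty\le C(|f|_1+|f|_4)$.

(iii) If $f$ and $g$ are radial, then $B_\alpha f\cdot\nabla g=0$.

(iv) For a Schwartz function $f$ and $J\in\N$,
\begin{align}
B_\alpha f&=\sum_{j<J}\alpha^{2j}B_0\Delta^jf+\alpha^{2J}B_\alpha\Delta^Jf,\label{eq:Bexp}\\
B_\alpha f\cdot\nabla f&=B_0f\cdot\nabla f+\alpha^4B_\alpha\Delta^2f\cdot\nabla f.\label{eq:cancel}
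\end{align}
\end{Lemma}

\begin{proof}
The Green function of $1-\Delta$ is a radial probability density with a logarithmic singularity and exponential decay. Let $\gamma(r)$ be its mass in the disc of radius $r$. Newton's theorem gives $K_\alpha(x)=\gamma(|x|/\alpha)K_0(x)$, which implies (i) and (iii). Part (ii) follows by splitting $|K_0|$ at a suitable radius. Identity \eqref{eq:Bexp} is the finite geometric series for $(1-\alpha^2\Delta)^{-1}$. Taking $J=2$ and using $B_0\Delta f\cdot\nabla f=\nabla^\perp f\cdot\nabla f=0$ gives \eqref{eq:cancel}.
\end{proof}

The following facts about linear equations are standard.

\begin{Lemma}\label{lem:lin}
On $[t_0,t_1]\times\R^2$, let $u$ be bounded and divergence free, and let $c\ge0$ be bounded. For $f(t_0)\in L^1$, the equation $f_t+u\cdot\nabla f+cf=\Delta f$ has a unique mild solution in $C([t_0,t_1];L^1)$. The function $|f|$ is a subsolution in the sense of distributions, and
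\[
|f(t)|_1\le|f(t_0)|_1,\qquad |f(t)|_\infty\le|f(t_0)|_\infty,\qquad |f(t)|_\infty\le\frac{C|f(t_0)|_1}{t-t_0},
\]
where $C$ is absolute. If $\|f(t_0)\|_s<\infty$, then $\|f(t)\|_s$ is bounded on $[t_0,t_1]$.
\end{Lemma}

\begin{proof}
Existence and uniqueness follow from Duhamel's formula. The subsolution property is Kato's inequality. The three bounds follow from the maximum principle and Nash's argument \cite{Na}; see also \cite{CL}. For the last statement, test with
\begin{equation}\label{eq:rhoeps}
\rho_\epsilon=\jp x^s/(1+\epsilon\jp x^s),\qquad\text{for which}\quad|\nabla\rho_\epsilon|+|\Delta\rho_\epsilon|\le C_s\rho_\epsilon .
\end{equation}
Then apply Gronwall's inequality and let $\epsilon\to0$.
\end{proof}

\begin{Lemma}\label{lem:uniq}
If an exponential polynomial is $o(e^{-\nu\tau})$ in $L^1$ as $\tau\to\infty$, then all its terms with $\re\lambda\le\nu$ vanish. The same is true for scalar coefficients.
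\end{Lemma}

\begin{proof}
Otherwise, choose the least real part $\mu\le\nu$ of an exponent, and then the largest power $k$ that occurs with that real part. After division by $\tau^ke^{-\mu\tau}$, a nonzero sum $\sum_j e^{i\gamma_j\tau}\Phi_j$ with distinct real $\gamma_j$ tends to zero. Averaging it against $e^{-i\gamma_j\tau}$ over long intervals gives $\Phi_j=0$ for each $j$, a contradiction.
\end{proof}

\section{Vorticity Problem for the VCHE}

A \emph{solution} with data $\tv_0\in\cM_0$ is a function $\tv\in C((0,\infty);L^1\cap L^\infty)$ which is bounded in $L^1$, satisfies the Duhamel form of \eqref{eq:V} between any two positive times, and converges weak-$*$ to $\tv_0$ as $t\to0$. We put $M=\|\tv_0\|_0$.

\begin{Theorem}\label{thm:exist}
For $\tv_0\in\cM_0$ and $\alpha\in[0,\infty]$ there is a unique solution. With constants independent of $\alpha$,
\begin{equation}\label{eq:apriori}
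|\tv(t)|_1\le M,\quad |\tv(t)|_\infty\le\frac{CM}t,\quad |u(t)|_\infty\le\frac{CM}{\sqrt t},\quad|\nabla\tv(t)|_\infty\le\frac{C(M)}{t^{3/2}} .
\end{equation}
\end{Theorem}

\begin{proof}
For $\alpha=0$, existence, uniqueness in this class and the first bound are Theorems 1.1 and 1.2 of \cite{GG}. Uniqueness for a Dirac mass, which is the case we need in Section 6, is \cite[Proposition 1.3]{GW2}.

For $\alpha>0$ we argue as in \cite{Bj}. Since $|B_\alpha f|_\infty\le C\alpha^{-1}|f|_1$, the bilinear term in
\[
\tv(t)=e^{t\Delta}\tv_0-\int_0^t\nabla\cdot e^{(t-\sigma)\Delta}(\tv B_\alpha\tv)(\sigma)\,d\sigma
\]
has norm at most $C\alpha^{-1}\sqrt T$ on $L^\infty(0,T;L^1)$. This gives a local solution with $\limsup_{t\to0}|\tv(t)|_1\le M$. By Lemma \ref{lem:lin} it is bounded for $t>0$ and satisfies $|\tv(t)|_1\le M$, so it is global. Any solution satisfies this integral equation, as we see by letting the initial time in Duhamel's formula tend to zero. The same bilinear bound therefore gives uniqueness.

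For all $\alpha$, the second and third bounds in \eqref{eq:apriori} follow from Lemmas \ref{lem:lin} and \ref{lem:K}(ii). By scaling it is enough to prove the fourth at $t=1$. On $[\frac12,1]$, both $\tv$ and $u$ are bounded by $CM$. The bound then follows from Duhamel's formula, the estimate $|\nabla e^{t\Delta}f|_\infty\le Ct^{-1/2}|f|_\infty$ and the singular Gronwall inequality.
\end{proof}

\begin{Lemma}\label{lem:mom}
Let $\rho$ be smooth and bounded, with bounded first and second derivatives. Then
\begin{equation}\label{eq:weak}
\int\rho\,\tv(t)=\int\rho\,d\tv_0+\int_0^t\!\!\int(\Delta\rho+u\cdot\nabla\rho)\,\tv .
\end{equation}
If $\rho\ge0$, the same relation holds with $|\tv|$, $|\tv_0|$ and $\le$. If $\tv_0\in\cM_s$, then $\|\tv(t)\|_s$ is bounded on bounded time intervals. Moreover
\[
\int\tv(t)=a,\qquad\int x\,\tv(t)=b\quad(s\ge1),\qquad\int|x|^2\tv(t)=4at+\int|x|^2d\tv_0\quad(s\ge2).
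\]
\end{Lemma}

\begin{proof}
Total variation on open sets is weak-$*$ lower semicontinuous, and $|\tv(t)|_1\le M$. Hence $|\tv(t)|\to|\tv_0|$ and $\tv(t)\to\tv_0$ against all bounded continuous functions as $t\to0$. We can therefore integrate the equation, and Kato's inequality, from $t=0$. The moment bound follows from \eqref{eq:rhoeps}, because $|u(t)|_\infty$ is integrable at $t=0$. By truncation we may then take $\rho=1$, $x_i$ and $|x|^2$ in \eqref{eq:weak}. The nonlinear terms vanish after symmetrization, since $K_\alpha$ is odd and $(x-y)\cdot K_\alpha(x-y)=0$.
\end{proof}

\section{The Scaled Equations}

For $t\ge1$ put
\[
\xi=x/\sqrt t,\quad\tau=\ln t,\quad\tv(x,t)=t^{-1}\tw(\xi,\tau),\quad u(x,t)=t^{-1/2}\omega(\xi,\tau),\quad\beta=\alpha e^{-\tau/2}.
\]
Then $[\tv]_t=\max\{|\tw|_1,|\tw|_\infty\}$, and \eqref{eq:V} becomes
\begin{equation}\label{eq:S}
\tw_\tau=\cL\tw-\omega\cdot\nabla\tw,\qquad\omega=B_\beta\tw,\qquad\cL=\Delta+\tfrac12\xi\cdot\nabla+1 .
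\end{equation}
By \eqref{eq:apriori}, $U=\sup_\tau|\omega(\tau)|_\infty$ is finite.

Let $Y=L^2(G^{-1}d\xi)$, with complex scalars. We have
\[
G^{-1/2}(1-\cL)G^{1/2}=-\Delta+\tfrac1{16}|\xi|^2+\tfrac12 .
\]
So $\cL$ is self-adjoint in $Y$, with eigenvalues $-n/2$, $n\in\N$. The eigenspace $\cH_n$ is spanned by the derivatives of $G$ of order $n$. The orthogonal projection $P_n$ onto $\cH_n$ keeps the terms of degree $n$ in the Taylor series of $e^{|\zeta|^2}\hat f(\zeta)$, where $\hat f$ is the Fourier transform.

Let $Y^m$ be the domain of $(1-\cL)^{m/2}$, and put $Z=Y^{3/2}$. We use the following standard properties of the harmonic oscillator. For $k\in\N$, $f\in Y^k$ means that $\xi^\gamma\partial^{\gamma'}(G^{-1/2}f)\in L^2$ whenever $|\gamma|+|\gamma'|\le k$. In particular $\bigcap_kY^k=\SG$. The inclusions $Y^{m'}\subset Y^m$, $m'>m$, are compact. Finally $G^{-1/2}Y^m\subset H^m$, so that
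\begin{equation}\label{eq:emb}
|f|_1+|f|_4\le C\|f\|_{Y^1},\qquad|G^{-1/2}f|_\infty\le C\|f\|_Z .
\end{equation}

Write $Q_\beta(f,g)=B_\beta f\cdot\nabla g$. Lemma \ref{lem:K} gives
\begin{equation}\label{eq:Q}
\begin{aligned}
\|Q_\beta(f,g)\|_Y&\le C(|f|_1+|f|_4)\|g\|_{Y^1},\\
\|(Q_\beta-Q_0)(f,g)\|_Y&\le C\beta|f|_\infty\|g\|_{Y^1}.
\end{aligned}
\end{equation}
Since $B_0$ commutes with derivatives, $Q_0$ is bounded from $Y^{k+1}\times Y^{k+1}$ to $Y^k$ for every $k\in\N$. The linearization of the Navier-Stokes equation at $aG$ is
\[
A=\cL-a\Lambda,\qquad\Lambda f=Q_0(G,f)+Q_0(f,G)=\phi\,\partial_\theta f+B_0f\cdot\nabla G,
\]
where $\phi=(1-e^{-|\xi|^2/4})/(2\pi|\xi|^2)$.

As $\Lambda$ is bounded from $Y^1$ to $Y$, the operator $A$ with domain $Y^2$ has compact resolvent and generates an analytic semigroup \cite[Chapter 1]{He}. Each half plane $\re z\ge-\nu$ contains finitely many eigenvalues. If $\Pi$ is the spectral projection for these eigenvalues, then for some $\delta>0$
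\begin{equation}\label{eq:sg}
\|e^{\tau A}(1-\Pi)f\|_Z\le Ce^{-(\nu+\delta)\tau}\min\{\tau^{-3/4}\|f\|_Y,\|f\|_Z\}.
\end{equation}
Because $\Lambda$ maps $Y^{k+1}$ to $Y^k$, the conditions $f\in Y^2$ and $(A-z)f\in\SG$ imply $f\in\SG$. In particular all generalized eigenfunctions lie in $\SG$.

The next lemma is due to Gallay and Wayne \cite[Section 4]{GW2}. We include the short proof.

\begin{Lemma}\label{lem:spec}
The eigenvalues of $A$ with $\re z\ge-1$ are $0$, $-\frac12$ and $-1$, and they are semisimple. The first two eigenspaces are $\cH_0$ and $\cH_1$. The third is $\cH_2$ if $a=0$, and is spanned by $\Delta G$ if $a\ne0$. The spectral projection for the eigenvalue $0$ is $f\mapsto(\int f)G$.
\end{Lemma}

\begin{proof}
The operator $\Lambda$ is skew-symmetric in $Y$. This is clear for $\phi\,\partial_\theta$. For the other term it holds because $\nabla G=-\frac12\xi G$ and the kernel $\xi\cdot K_0(\xi-\eta)=\eta\cdot K_0(\xi-\eta)$ is antisymmetric. Moreover $\Lambda$ annihilates $G$ and $\Delta G$, which are radial. It annihilates $\partial_iG$, as we see by differentiating $Q_0(G,G)=0$. Hence the orthogonal complement $Y'$ of these four functions is invariant, and on it
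\[
\re\langle Af,f\rangle=\langle\cL f,f\rangle\le-\|f\|_Y^2 .
\]

It remains to exclude, for $a\ne0$, an eigenfunction $f\in Y'$ with $\re z=-1$. Such an $f$ lies in $\cH_2\cap Y'$. So $f=qG$ with $q\ne0$ a harmonic quadratic form, and $\Lambda f$ is a multiple of $f$. Now $\Lambda f/G=\phi\,\partial_\theta q-\frac12\xi\cdot B_0f$, and
\[
\xi\cdot B_0f(\xi)=\int\eta\cdot K_0(\xi-\eta)f(\eta)\,d\eta\to0\qquad(|\xi|\to\infty).
\]
Thus $\Lambda f/G$ is bounded and does not tend to zero. It cannot be a multiple of $q$.
\end{proof}

\begin{Definition}\label{def:E}
Let $\cE_a$ be the set of finite sums of numbers $-z$, where $z$ is an eigenvalue of $A$. Let $\kappa(a,s)+1$ be the size of the largest Jordan block of $A$ with eigenvalue on the line $\re z=-s/2$. If that line contains no eigenvalue, put $\kappa(a,s)=0$.
\end{Definition}

The set $\cE_a$ contains $\frac12\N$ and is closed under addition and conjugation. It has finitely many elements in each half plane $\re\lambda\le\nu$. Its elements with $\re\lambda\le1$ are $0$, $\frac12$ and $1$. Also $\cE_0=\frac12\N$.

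\begin{Lemma}\label{lem:jordan}
We have $\kappa(a,s)=0$ if $a=0$, if $s\le2$, and for all but countably many pairs $(a,s)$.
\end{Lemma}

\begin{proof}
The first two cases follow from self-adjointness and Lemma \ref{lem:spec}. For each $a$, only countably many of the lines meet the spectrum. Also $A$ commutes with rotations. So it suffices to fix an angular mode $e^{in\theta}$ and to show that, for all but countably many $a$, the eigenvalues of $A$ in this mode are simple.

In this mode $\cL$ has simple eigenvalues $-\frac{|n|}2-j$, $j\in\N$, with orthonormal eigenfunctions $e_j$. The operator $\Lambda$ is the sum of $in\phi$ and $f\mapsto B_0f\cdot\nabla G$. The latter is compact, because it maps $Y$ boundedly into $Y^1$. In the variable $y=|\xi|^2/4$, the probability measure $|e_j|^2G^{-1}d\xi$ has density
\[
\frac{j!}{(j+|n|)!}\,y^{|n|}e^{-y}L_j^{(|n|)}(y)^2 ,
\]
where $L_j^{(|n|)}$ is a Laguerre polynomial. This density is $O((jy)^{-1/2})$ on bounded intervals \cite[Theorem 7.6.4]{Sz}. Since $\phi$ vanishes at infinity and $e_j\rightharpoonup0$, we conclude that $\|\Lambda e_j\|_Y\to0$. For $z$ on the line $\ell_k=\{\re z=-\frac{|n|}2-k-\frac12\}$, it follows that
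\[
\|\Lambda(\cL-z)^{-1}\|^2\le\sum_j\frac{\|\Lambda e_j\|_Y^2}{(j-k-\frac12)^2}\longrightarrow0\qquad(k\to\infty).
\]

Given $R>0$, there is therefore $k_0$ such that the lines $\ell_k$, $k\ge k_0$, lie in the resolvent set for all complex $a$ with $|a|<R$. The spectrum also stays within distance $R\|\Lambda\|$ of that of $\cL$. The spectral projections of the regions cut out by these lines are thus holomorphic in $a$, and have constant rank. Each strip between consecutive lines contains a single simple eigenvalue. The part of $A$ to the right of $\ell_{k_0}$ has dimension $k_0+1$. The discriminant of its characteristic polynomial is holomorphic in $|a|<R$ and is nonzero at $a=0$, so its zeros are isolated. As $R$ is arbitrary, the lemma follows.
\end{proof}

We now consider the linear equation with a forcing term of critical size.

\begin{Lemma}\label{lem:forced}
Let $\nu>0$, let $S$ be an exponential polynomial with exponents in $\cE_a$, and let $e^{\nu\tau}\|R(\tau)\|_Y\in\cI$. Suppose $f\in C([0,\infty);Z)$ is a mild solution of $f_\tau=Af+S+R$. Then there is an exponential polynomial $W$ with exponents in $\cE_a$ such that
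\[
W_\tau=AW+S,\qquad\|f-W\|_Z=o(\tau^{\kappa}e^{-\nu\tau}),\qquad\kappa=\kappa(a,2\nu).
\]
\end{Lemma}

\begin{proof}
First we remove $S$. For a term $e^{-\lambda\tau}r(\tau)$ of $S$, we need a polynomial $q$ with $q'=(A+\lambda)q+r$. On the generalized eigenspace of $-\lambda$, where $A+\lambda$ is nilpotent, take $q=\int_0^\tau e^{(\tau-\sigma)(A+\lambda)}r(\sigma)\,d\sigma$. On the complementary spectral subspace take $q=-\sum_j(A+\lambda)^{-j-1}r^{(j)}$. The coefficients of $q$ lie in $\SG$. So we may assume $S=0$.

Let $\Pi$ be as in \eqref{eq:sg}. Then $e^{\nu\tau}\|(1-\Pi)f\|_Z$ is bounded by a decaying exponential plus the convolution of an integrable kernel with $e^{\nu\tau}\|R\|_Y$. Hence it tends to zero.

Let $\Pi_z$ be the spectral projection of an eigenvalue $z$ with $\re z\ge-\nu$. If $\re z>-\nu$, put $c_z=\Pi_zf(0)+\int_0^\infty e^{-\sigma A}\Pi_zR\,d\sigma$. Then
\[
\Pi_zf(\tau)-e^{\tau A}c_z=-\int_\tau^\infty e^{(\tau-\sigma)A}\Pi_zR(\sigma)\,d\sigma=o(e^{-\nu\tau}).
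\]
If $\re z=-\nu$, write $A=z+J$ on the range of $\Pi_z$, so that $J^{\kappa+1}=0$. The function $R_z(\sigma)=e^{-z\sigma}\Pi_zR(\sigma)$ is integrable. With $c_z=\Pi_zf(0)+\int_0^\infty R_z$, we have
\[
e^{-z\tau}\big(\Pi_zf(\tau)-e^{\tau A}c_z\big)=\int_0^\tau\big(e^{(\tau-\sigma)J}-e^{\tau J}\big)R_z(\sigma)\,d\sigma-e^{\tau J}\int_\tau^\infty R_z(\sigma)\,d\sigma .
\]
The right side is $o(\tau^\kappa)$ by dominated convergence. Take $W=\sum_ze^{\tau A}c_z$.
\end{proof}

The part of the nonlinearity in \eqref{eq:S} that is not included in $A$ is
\begin{align*}
N_\tau(f)&=Q_\beta(aG+f,aG+f)-a\Lambda f\\
&=Q_\beta(f,f)+a(Q_\beta-Q_0)(G,f)+a(Q_\beta-Q_0)(f,G).
\end{align*}
By \eqref{eq:emb} and \eqref{eq:Q},
\begin{equation}\label{eq:Lip}
\|N_\tau(f_1)-N_\tau(f_2)\|_Y\le C\big(e^{-\tau/2}+\|f_1\|_Z+\|f_2\|_Z\big)\|f_1-f_2\|_Z .
\end{equation}
Let $W$ be an exponential polynomial with exponents in $\cE_a$. By \eqref{eq:Bexp} and $\beta^2=\alpha^2e^{-\tau}$, for every $\mu>0$ there is another one, $S$, with exponents in $\cE_a$, such that
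\begin{equation}\label{eq:Nexp}
\|N_\tau(W)+S(\tau)\|_Y=O(e^{-\mu\tau}).
\end{equation}
If $W$ is real, so is $S$.

\section{First Order Asymptotic Behavior}

We first prove convergence without a rate. The argument follows Carpio \cite{Ca}, who reduced convergence to uniqueness for a Dirac mass.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $t_n\to\infty$ and $\alpha_n\ge0$. Let $\tv^{\alpha_n}$ be the solution with filter width $\alpha_n$, and put
\[
\tv_n(x,t)=t_n\tv^{\alpha_n}(\sqrt{t_n}\,x,t_nt).
\]
It suffices to show that a subsequence of $\tv_n(1)$ converges to $aG$ in $L^1\cap L^\infty$. The function $\tv_n$ solves \eqref{eq:V} with filter width $\beta_n=\alpha_n/\sqrt{t_n}$, and we may assume $\beta_n\to\beta_*\in[0,\infty]$. Its initial data $\mu_n$ have total variation $M$, are uniformly tight, and converge to $a\delta_0$.

By \eqref{eq:apriori} and Duhamel's formula, the $\tv_n$ are bounded and equicontinuous for $t$ in compact subsets of $(0,\infty)$. Lemma \ref{lem:mom} gives
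\[
\int_{|x|>2R}|\tv_n(t)|\le|\mu_n|(\{|x|>R\})+C(M)\big(tR^{-2}+\sqrt t\,R^{-1}\big).
\]
So a subsequence converges in $L^1$, locally uniformly in $t>0$, to some $\tv_*$. By the gradient bound it also converges in $L^\infty$. By Lemma \ref{lem:K}, $B_{\beta_n}\tv_n\to B_{\beta_*}\tv_*$ pointwise and boundedly. Hence $\tv_*$ solves \eqref{eq:V} with filter width $\beta_*$ for $t>0$. From \eqref{eq:weak} we get $|\int\rho\,\tv_*(t)-a\rho(0)|\le C_\rho(t+\sqrt t)$, so the initial value of $\tv_*$ is $a\delta_0$. By Lemma \ref{lem:K}(iii), $a\Omega$ is a solution with the same data. Theorem \ref{thm:exist} gives $\tv_*=a\Omega$.
\end{proof}

From now on $\alpha$ and $\tv_0\in\cM_s$ are fixed, with $s>0$, and constants may depend on the solution. We split $\tw=g+h$, where
\begin{align}
g_\tau&=\cL g-\omega\cdot\nabla g-\chi g,&g(0)&=\tw(0),\label{eq:g}\\
h_\tau&=\cL h-\omega\cdot\nabla h+\chi g,&h(0)&=0.\label{eq:h}
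\end{align}
Here $\omega$ is the velocity of the full solution, and $\chi$ is given by the next lemma.

\begin{Lemma}\label{lem:outer}
There is a nonnegative $\chi\in C_c^\infty(\R^2)$ for which
\[
\|g(\tau)\|_s=o(e^{-s\tau/2}),\qquad e^{s\tau/2}\big(|g(\tau)|_1+|g(\tau)|_\infty\big)\in\cI .
\]
\end{Lemma}

\begin{proof}
Put $\delta=\min\{s,\frac12\}$. For $m\in\{s,s+1\}$ let $\rho_m=2\jp\xi^m-\jp\xi^{m-\delta}$, which lies between $\jp\xi^m$ and $2\jp\xi^m$. Since $\xi\cdot\nabla\jp\xi^r=r\jp\xi^r-r\jp\xi^{r-2}$,
\[
\Delta\rho_m-\tfrac12\xi\cdot\nabla\rho_m+U|\nabla\rho_m|+\tfrac m2\rho_m=-\tfrac\delta2\jp\xi^{m-\delta}+O(\jp\xi^{m-1}).
\]
The right side is at most $-\delta/4$ outside a ball. Choose $\chi$ so large on that ball that the left side is at most $\chi\rho_m-\delta/4$ everywhere, for both values of $m$.

Let $g$ solve the equation in \eqref{eq:g}, with any data such that $\|g(0)\|_m<\infty$. Lemma \ref{lem:lin} applies in the original variables. Thus $\|g\|_m$ is locally bounded, and
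\[
|g|_\tau\le\cL|g|-\nabla\cdot(\omega|g|)-\chi|g| .
\]
Test this inequality with $e^{m\tau/2}\rho_m$ times a cutoff at radius $R$. The terms containing derivatives of the cutoff tend to zero as $R\to\infty$, by dominated convergence. We obtain
\begin{equation}\label{eq:outer}
e^{m\tau/2}\|g(\tau)\|_m+\frac\delta4\int_0^\tau e^{m\sigma/2}|g(\sigma)|_1\,d\sigma\le2\|g(0)\|_m .
\end{equation}

Now take $g(0)=\tw(0)$. Write it as the sum of a compactly supported function and a function with $\|\cdot\|_s\le\epsilon$. The equation for $g$ is linear, so we can apply \eqref{eq:outer} to the first part with $m=s+1$ and to the second with $m=s$. This gives $\limsup e^{s\tau/2}\|g(\tau)\|_s\le2\epsilon$, which proves the first claim. Together with \eqref{eq:outer}, it shows that $e^{s\tau/2}|g|_1\in\cI$. Finally, by Lemma \ref{lem:lin}, $|g(\tau)|_\infty$ is bounded for $\tau\le1$ and is at most $C|g(\tau-1)|_1$ for $\tau\ge1$.
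\end{proof}

\begin{Lemma}\label{lem:inner}
The function $f=h-aG$ belongs to $C([0,\infty);Z)$ and is a mild solution of
\begin{equation}\label{eq:f}
f_\tau=Af-N_\tau(f)+E,\qquad\text{where}\quad e^{s\tau/2}\|E(\tau)\|_Y\in\cI .
\end{equation}
Moreover $\|f(\tau)\|_Z=O(e^{-\mu_0\tau})$, with $\mu_0=\frac14\min\{s,1\}$.
\end{Lemma}

\begin{proof}
The operators $\omega\cdot\nabla:Y^1\to Y$ are uniformly bounded, and $\chi g$ is bounded in $Y$. So the linear problem \eqref{eq:h} has a mild solution in $C([0,\infty);Y^{7/4})$. It equals $\tw-g$ by uniqueness in $L^1$. Write Duhamel's formula with the semigroup $e^{\tau(\cL-1)}$, whose norm from $Y$ to $Y^{7/4}$ is at most $C\tau^{-7/8}e^{-\tau/2}$. This gives
\[
\sup_{[0,T]}\|h\|_{Y^{7/4}}\le C+C\sup_{[0,T]}\|h\|_{Y^1},
\]
with $C$ independent of $T$. By compactness of the inclusion, $\|h\|_{Y^1}\le\epsilon\|h\|_{Y^{7/4}}+C_\epsilon|h|_1$ for every $\epsilon>0$, and $|h|_1\le2M$. Hence $h$ is bounded in $Y^{7/4}$. By Theorem \ref{thm:1} and Lemma \ref{lem:outer}, $h\to aG$ in $L^1$. By compactness, $\|f\|_Z\to0$.

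Since $\omega=B_\beta h+B_\beta g$, equation \eqref{eq:f} holds with $E=\chi g-Q_\beta(g,h)$. The bound on $E$ follows from \eqref{eq:Q} and Lemma \ref{lem:outer}.

To get the rate, use \eqref{eq:sg} with $\nu=\mu_0$. By Lemma \ref{lem:spec} and conservation of circulation, $\Pi f=-(\int g)G=O(e^{-s\tau/2})$. Apply Duhamel's formula to $(1-\Pi)f$ from time $T$, and use \eqref{eq:Lip}. The quantity $X=\sup_{[T,T']}e^{\mu_0\tau}\|f\|_Z$ then satisfies
\[
X\le C_T+CX\sup_{\tau\ge T}\big(e^{-\tau/2}+\|f(\tau)\|_Z\big),
\]
where $C$ is independent of $T$ and $T'$, and $C_T$ is independent of $T'$. For large $T$ the last term is at most $X/2$. Let $T'\to\infty$.
\end{proof}

\section{Asymptotics of Arbitrary Order}

We prove \eqref{eq:main} in a slightly stronger form.

\begin{Theorem}\label{thm:exp}
Let $\tv_0\in\cM_s$ with $s>0$. There is a real exponential polynomial $W$, with exponents $\lambda\in\cE_a$ satisfying $\frac12\le\re\lambda\le\frac s2$, such that
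\begin{equation}\label{eq:exp}
\|\tw-aG-W\|_s+|\tw-aG-W|_\infty=o\big(\tau^{\kappa(a,s)}e^{-s\tau/2}\big).
\end{equation}
Moreover, for some $\delta>0$,
\begin{equation}\label{eq:res}
\|W_\tau-AW+N_\tau(W)\|_Y=O(e^{-(s/2+\delta)\tau}).
\end{equation}
\end{Theorem}

\begin{proof}
Let $f$ and $\mu_0$ be as in Lemma \ref{lem:inner}. Suppose that for some $\mu\ge\mu_0$ we have a real exponential polynomial $V$, with exponents in $\cE_a\setminus\{0\}$, such that
\begin{equation}\label{eq:ind}
\|f-V\|_Z=O(e^{-\mu\tau}).
\end{equation}
This holds initially with $V=0$ and $\mu=\mu_0$. Both $f$ and $V$ are $O(e^{-\mu_0\tau})$ in $Z$. By \eqref{eq:Lip} and \eqref{eq:Nexp}, there is a real exponential polynomial $S$ with exponents in $\cE_a$ such that
\begin{equation}\label{eq:NS}
\|N_\tau(f)+S\|_Y=O(e^{-(\mu+\mu_0)\tau}).
\end{equation}
Put $\nu=\min\{\mu+\frac12\mu_0,\frac s2\}$. Then $R=E-N_\tau(f)-S$ satisfies $e^{\nu\tau}\|R\|_Y\in\cI$. Lemma \ref{lem:forced} gives $W$ with
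\[
W_\tau=AW+S,\qquad\|f-W\|_Z=o\big(\tau^{\kappa(a,2\nu)}e^{-\nu\tau}\big).
\]
We may replace $W$ by its real part. Since $f\to0$, Lemma \ref{lem:uniq} shows that $0$ is not an exponent of $W$. If $\nu<s/2$, then \eqref{eq:ind} holds with $W$ in place of $V$ and $\mu+\frac14\mu_0$ in place of $\mu$, and we repeat the argument.

After finitely many steps we reach $\nu=s/2$, so that $\mu+\mu_0>s/2$. At this step
\[
W_\tau-AW+N_\tau(W)=\big(S+N_\tau(f)\big)+\big(N_\tau(W)-N_\tau(f)\big),
\]
and \eqref{eq:res} follows from \eqref{eq:NS} and \eqref{eq:Lip}. Deleting the terms of $W$ with $\re\lambda>s/2$ preserves the estimate for $f-W$. It also preserves \eqref{eq:res}, with a smaller $\delta$. Finally, $\tw-aG-W=g+(f-W)$, so \eqref{eq:exp} follows from Lemma \ref{lem:outer} and \eqref{eq:emb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Estimate \eqref{eq:main} follows from \eqref{eq:exp} in the original variables. The statement about $\kappa$ is Lemma \ref{lem:jordan}.

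For optimality, consider the Banach space of radial $L^1$ functions with $\|\tv_0\|_s<\infty$. For such data $\tv=e^{t\Delta}\tv_0$. Let $J_0$ be the Bessel function, and let $T$ be its Taylor polynomial of degree $\lfloor s\rfloor$. For $0<\epsilon\le1$ define
\[
\ell_\epsilon(\tv_0)=\epsilon^{-s}\int(J_0-T)(\epsilon|x|)\,\tv_0(x)\,dx .
\]
Since $|J_0-T|(r)\le C\min\{r^s,r^{\lfloor s\rfloor+1}\}$, these functionals are bounded, and they tend to zero pointwise as $\epsilon\to0$. Their norms are bounded below. To see this, concentrate $\tv_0$ near $|x|=r_0/\epsilon$, where $J_0(r_0)\ne T(r_0)$. By the Banach-Steinhaus theorem, there is $\tv_0$ for which $\ell_\epsilon(\tv_0)/\eta(\epsilon^{-2})$ is unbounded along a sequence $\epsilon\to0$.

Put $\epsilon=e^{-\tau/2}$. The Fourier transform of $\tw(\tau)$ at a unit vector equals
\[
e^{-1}\int T(\epsilon|x|)\,\tv_0\,dx+e^{-1}\epsilon^s\ell_\epsilon(\tv_0).
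\]
Suppose that some sum as in \eqref{eq:main} had error $O(\eta(t)t^{-s/2})$ in $L^1$. By Lemma \ref{lem:uniq}, the Fourier transform of $aG+W$ at that vector would equal the first term above. Then $\ell_\epsilon(\tv_0)=O(\eta(\epsilon^{-2}))$, a contradiction.
\end{proof}

\section{Second and Third Order Asymptotics}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Here $\kappa=0$, and the only possible exponents of $W$ are $\frac12$ and $1$. If $s<1$, then $W=0$, which is the first assertion.

Let $1\le s\le2$. Write $W=e^{-\tau/2}F(\tau)+e^{-\tau}q(\tau)$, where $F$ and $q$ are polynomials and $q=0$ if $s<2$. By \eqref{eq:Lip}, $N_\tau(W)=O(e^{-3\tau/4})$. So \eqref{eq:res} and Lemma \ref{lem:uniq} give $F'=(A+\frac12)F$. As $-\frac12$ is a semisimple eigenvalue, $F$ is a constant element of $\cH_1$. By Lemma \ref{lem:mom}, $\int\xi\,\tw=e^{-\tau/2}b$, and \eqref{eq:exp} controls the first moments. Hence
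\[
F=-b\cdot\nabla G .
\]
This proves (i).

Let $s=2$. By \eqref{eq:Bexp}, $N_\tau(W)=e^{-\tau}Q_0(F,F)+O(e^{-5\tau/4})$. So \eqref{eq:res} gives
\begin{equation}\label{eq:q}
q'=(A+1)q-Q_0(F,F).
\end{equation}

If $a\ne0$, translate the origin to $x_0$, so that $b=0$ and $F=0$. Lemma \ref{lem:spec} then shows that $q=c\Delta G$ for a constant $c$. We have $\int|\xi|^2\tw=4a+4at_0e^{-\tau}$ and $\int|\xi|^2\Delta G=4$, so $c=at_0$. Since $[\Omega(t+t_0)-\Omega(t)-t_0\Delta\Omega(t)]_t=O(t^{-2})$, we obtain (ii).

If $a=0$, then $A=\cL$. The polynomial solutions of \eqref{eq:q} have the form $q=-\tau P_2Q_0(F,F)+\Phi$, with $\Phi\in\SG$ independent of $\tau$. It remains to compute the projection. By rotation and homogeneity we may take $b=(1,0)$. With $r=|\xi|$, put $\psi(r)=r\phi(r)$, so that $(r\psi)'=rG$. Then $F=-G'(r)\cos\theta$ and $B_0F=-\nabla^\perp(\psi\cos\theta)$. Therefore
\[
Q_0(F,F)=r^{-1}(\psi G''-\psi'G')\sin\theta\cos\theta .
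\]
The only moment of order at most two that can be nonzero is
\begin{align*}
\int\xi_1\xi_2\,Q_0(F,F)\,d\xi&=\frac\pi4\int_0^\infty r^2(\psi G''-\psi'G')\,dr=-\frac\pi2\int_0^\infty rG'(r\psi)'\,dr\\
&=\frac\pi4\int_0^\infty r^3G^2\,dr=\frac1{32\pi}.
\end{align*}
Since $\int\xi_1\xi_2\,\partial_1\partial_2G=1$, we find $P_2Q_0(F,F)=\frac1{32\pi}D_bG$. This proves (iii).
\end{proof}

\section{Comparison with the Navier-Stokes Equations}

We first show that an approximate Navier-Stokes expansion comes from a true solution. The proof is the usual Lyapunov-Perron argument.

\begin{Lemma}\label{lem:real}
Let $0<\nu<\nu'$. Let $V$ be a real exponential polynomial whose exponents have positive real part, and suppose that
\[
R_0:=V_\tau-AV+Q_0(V,V)=O(e^{-\nu'\tau})\quad\text{in }Y .
\]
Then there is a localized Navier-Stokes solution whose scaled vorticity satisfies $\|\tw^0-aG-V\|_Z=O(e^{-\nu\tau})$.
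\end{Lemma}

\begin{proof}
Increasing $\nu$ slightly, we may assume that no eigenvalue of $A$ has real part $-\nu$. Let $\Pi$ be as in \eqref{eq:sg}, and put $R(y)=-R_0-Q_0(V,y)-Q_0(y,V)-Q_0(y,y)$. Consider the map
\[
y\longmapsto\int_T^\tau e^{(\tau-\sigma)A}(1-\Pi)R(y)\,d\sigma-\int_\tau^\infty e^{(\tau-\sigma)A}\Pi R(y)\,d\sigma
\]
on the real functions $y\in C([T,\infty);Z)$ with $\sup e^{\nu\tau}\|y\|_Z\le1$. The weighted norm of the image is at most $C\sup_{\tau\ge T}e^{\nu\tau}\|R(y)\|_Y$, with $C$ independent of $T$. By \eqref{eq:Q}, this supremum and the corresponding Lipschitz constant of $R$ tend to zero as $T\to\infty$. So for large $T$ the map has a fixed point $y$. Then $\tw^0=aG+V+y$ solves \eqref{eq:S} with $\alpha=0$. It has Gaussian decay by \eqref{eq:emb}.
\end{proof}

Theorem \ref{thm:exp} applies to every localized Navier-Stokes solution. Indeed, after a shift in time such a solution is covered by Theorems \ref{thm:exist} and \ref{thm:1}. So for large $\tau$ its scaled vorticity and velocity are bounded, and the vorticity converges to a multiple of $G$. The proofs then apply from a large initial value of $\tau$. We denote its expansion by $W^0$.

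\begin{proof}[Proof of Theorem \ref{thm:4}]
We apply Theorem \ref{thm:exp} with $s$ so large that its errors are smaller than all the rates considered below. By \eqref{eq:cancel},
\begin{equation}\label{eq:defect}
N_\tau(W)=Q_0(W,W)+\cD_\tau,\qquad\cD_\tau=\alpha^4e^{-2\tau}Q_\beta\big(\Delta^2(aG+W),\,aG+W\big).
\end{equation}
So $W$ solves the Navier-Stokes equation up to the defect $\cD_\tau$. A Navier-Stokes solution with a different circulation stays at a positive distance from $\tv$. In the lower bounds we therefore need only consider solutions with circulation $a$.

\emph{Part (iii).} By Theorem \ref{thm:3}(iii), $W=O(e^{-\tau})$. Hence $\cD_\tau=O(e^{-4\tau})$, and Lemma \ref{lem:real} applies with $V=W$.

\emph{Part (i).} Translate so that $b=0$. Let $W^\sharp$ be $W$ minus its circular average. By \eqref{eq:exp} and Lemma \ref{lem:uniq}, $\lambda_*$ is the least real part of an exponent of $W^\sharp$ for large $s$. It is infinite if $W^\sharp=0$ for every $s$. Theorem \ref{thm:3}(ii) and the discreteness of $\cE_a$ give $\lambda_*>1$. By Lemma \ref{lem:K}(iii), $\cD_\tau=O(e^{-(2+\mu)\tau})$ for every $\mu<\lambda_*$. So Lemma \ref{lem:real} gives every rate below $\lambda_*+2$.

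Suppose now that $\lambda_*<\infty$ and that some $\tv^0$ achieves a rate greater than $\lambda_*+2$. By Lemma \ref{lem:uniq}, all exponents of $W-W^0$ have real part greater than $\lambda_*+2$. Subtracting the two versions of \eqref{eq:res}, we find $\cD_\tau=O(e^{-(\lambda_*+2+\delta)\tau})$ for some $\delta>0$. On the other hand, \eqref{eq:Bexp} and \eqref{eq:defect} give
\[
\cD_\tau=a\alpha^4e^{-2\tau}\,\cD'W^\sharp+O(e^{-(\lambda_*+2+1/4)\tau}),
\]
where $\cD'\Phi=\nabla^\perp\Delta G\cdot\nabla\Phi+\nabla^\perp\Delta\Phi\cdot\nabla G$. Let $\Phi\ne0$ be a coefficient of $W^\sharp$ with $\re\lambda=\lambda_*$. Lemma \ref{lem:uniq} gives $\cD'\Phi=0$. Using
\begin{equation}\label{eq:DF}
\Delta\partial_iG=\big(\tfrac14|\xi|^2-2\big)\partial_iG,
\end{equation}
we can write
\[
\cD'\Phi=-\tfrac12G\,\partial_\theta\big(-\Delta+\tfrac14|\xi|^2-2\big)\Phi .
\]
Since $\Phi$ has zero circular averages, it follows that $(-\Delta+\frac14|\xi|^2)\Phi=2\Phi$. This eigenspace of the harmonic oscillator is $\cH_1$. But $\int\xi\,\tw=0$ for all $\tau$, so \eqref{eq:exp} and Lemma \ref{lem:uniq} give $\int\xi\,\Phi=0$. Hence $\Phi=0$, a contradiction.

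\emph{Part (ii).} Here $A=\cL$ and $W=e^{-\tau/2}F+O(\tau e^{-\tau})$, with $F=-b\cdot\nabla G$. Therefore
\[
\cD_\tau=\alpha^4e^{-3\tau}\Psi+O(e^{-13\tau/4}),\qquad\Psi=\nabla^\perp\Delta F\cdot\nabla F .
\]
By \eqref{eq:DF},
\[
\Psi=\tfrac12F\,\partial_\theta F=-\tfrac18(b\cdot\xi)(b^\perp\cdot\xi)G^2=-\frac1{64\pi}D_b\Omega(\cdot,\tfrac12).
\]
The Fourier transform of $\Omega(\cdot,\frac12)$ is $e^{|\zeta|^2/2}e^{-|\zeta|^2}$, and the term of degree four in $e^{|\zeta|^2/2}$ is $|\zeta|^4/8$. So
\begin{equation}\label{eq:P6}
P_6\Psi=-\frac1{512\pi}\Delta^2D_bG\ne0 .
\end{equation}

Choose a real $\Phi_1\in\SG$ with $(\cL+3)\Phi_1=\Psi-P_6\Psi$, and put
\[
W_1=\alpha^4e^{-3\tau}(\Phi_1-\tau P_6\Psi).
\]
Then $(\partial_\tau-\cL)W_1=-\alpha^4e^{-3\tau}\Psi$. By \eqref{eq:res} and \eqref{eq:defect}, $V=W-W_1$ satisfies the hypothesis of Lemma \ref{lem:real} with $\nu'=13/4$. We obtain $\tw^0$ with $\tw-\tw^0=W_1+O(e^{-3\tau})$ in $L^1\cap L^\infty$. In view of \eqref{eq:P6}, this is the first assertion of (ii).

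Finally, let $\tv^0$ be any localized Navier-Stokes solution with zero circulation. The exponents of $W-W^0$ lie in $\frac12\N$, so this difference is either zero or has a single leading term. If the lower bound in (ii) fails, then
\[
W-W^0=e^{-3\tau}\Phi_2+(\text{terms with }\lambda\ge\tfrac72)
\]
for some $\Phi_2\in\SG$, possibly zero. Subtract the two versions of \eqref{eq:res} and compare the terms of order $e^{-3\tau}$. This gives $(\cL+3)\Phi_2=\alpha^4\Psi$. Applying $P_6$ contradicts \eqref{eq:P6}.
\end{proof}

\end{document}
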